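# GENERIC FINITE-DIMENSIONAL REALIZATIONS OF CAUSAL HJM MODELS ARE HULL–WHITE EXTENSIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify the generic finite-dimensional realizations (FDRs) of Heath–Jarrow–Morton models with a causal volatility. This is a smooth functional of the forward curve whose values up to any maturity depend only on the curve up to that maturity. No functional form is assumed, and the numbers of factors and of Brownian motions are arbitrary. For volatilities driven by non-degenerate benchmarks, Filipović and Teichmann proved that generic FDRs are affine. For causal volatilities the answer is different. Near a generic curve, finitely many derivatives of the forward curve at the short end form a diffusion whose drift depends affinely on one deterministic function of time. Conversely, every such system occurs, whether affine or not: it is locally the factor process of a time-homogeneous HJM equation which has a global realization through every initial curve.

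For one factor we find the exact source of affine rigidity. A volatility that gains three derivatives must be affine, while a gain of two is not enough. As an illustration we show that the Black–Karasinski model is a generic two-dimensional realization.

## 1. INTRODUCTION

Let $r_t(x)$ be the forward rate at time $t$ for time to maturity $x\ge0$. In the framework of Heath, Jarrow and Morton (HJM) [11], absence of arbitrage leads to the equation

$$dr_t=(Ar_t+\alpha(r_t))\,dt+\sum_{a=1}^d\sigma^a(r_t)\,dW^a_t,\qquad \alpha(h)(x)=\sum_{a=1}^d\sigma^a(h)(x)\int_0^x\sigma^a(h).\tag{1.1}$$

Here $W$ is a $d$-dimensional Brownian motion, and $A=d/dx$ generates the shifts $S_th=h(t+\cdot)$. The FDR-problem asks for which $\sigma$ the solution is driven by finitely many factors, whatever the initial curve.

Fix an open interval $I\subset\mathbb R$, possibly $I=\mathbb R$. Our space of curves is $\mathcal U=C^\infty(\mathbb R_{\ge0};I)$, with the topology of locally uniform convergence of all derivatives; compare [6, Remark 15]. We write $j^kh=(h(0),\dots,h^{(k)}(0))$. For $k\ge1$ let $H^k_L$ be the Sobolev space on $[0,L]$ with norm

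$$\|h\|_{k,L}^2=|j^{k-1}h|^2+\int_0^L|h^{(k)}|^2 ,$$

and let $U^k_L$ be the open convex subset of $I$-valued curves. We put $H^0_L=L^2(0,L)$. The volatility $\sigma:\mathcal U\to C^\infty(\mathbb R_{\ge0})^d$ is subject to two assumptions.

(A1) *Causality.* If $h=g$ on $[0,L]$, then $\sigma(h)=\sigma(g)$ on $[0,L]$.

(A2) *Smoothness.* There is $m\ge1$ such that $\sigma$ extends to a smooth map $U^k_L\to(H^k_L)^d$ for all $k\ge m$ and $L>0$.

Assumption (A1) says that the bonds maturing before any given date form a closed model.

**Example 1.** *For any smooth $\lambda$, the volatility $\sigma(h)(x)=\lambda\big(x,h(0),h(x),\int_0^xh\big)$ satisfies (A1) and (A2) with $m=1$. This includes deterministic, short rate dependent and level dependent volatilities. General nonlinear Volterra functionals of $h$ are allowed as well.*

The Stratonovich drift of (1.1) is $\mu(h)=Ah+\Gamma(h)$, where $\Gamma=\alpha-\frac12\sum_aD\sigma^a\sigma^a$. Like $\sigma$, the map $\Gamma$ is causal and smooth on each $U^k_L$, $k\geq m$.

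**Definition 1.** *An $n$-factor realization through $h\in\mathcal U$ is a smooth map $G:[0,\varepsilon)\times O\to\mathcal U$, with $O\subset\mathbb R^n$ open and connected and $G(0,z_0)=h$ for some $z_0$, such that*

$$\sigma^a(G)=\partial_zG\,\tau^a,\qquad \mu(G)=\partial_tG+\partial_zG\,\nu\tag{1.2}$$

*for some smooth $\mathbb R^n$-valued functions $\nu,\tau^a$ of $(t,z)$. Equation (1.1) has a generic FDR on an open set $\mathcal V\subset\mathcal U$ if there is a realization through every $h\in\mathcal V$.*

If $dZ=\nu\,dt+\sum_a\tau^a\circ dW^a$ and $Z_0=z_0$, then $r_t=G(t,Z_t)$ is a local solution of (1.1). We call the realization *global* if $\varepsilon=\infty$ and $Z$ stays in $O$. In [2, 6] time is counted as a coordinate, so $n$ factors correspond to dimension $n+1$.

The geometric approach to the FDR-problem is due to Björk and Christensen [1] and to Björk and Svensson [2]. The latter gave a Lie algebraic criterion for arbitrary smooth volatilities on a space of entire functions. They also showed that a short rate dependent volatility generically yields a Markovian short rate only in the affine case; see also Jeffrey [15]. Filipović and Teichmann [6, 7, 8] carried the criterion over to realistic curve spaces. They proved that generic FDRs are affine when $\sigma$ is a smooth function of non-degenerate linear benchmarks, with values in the smooth curves. Affine realizations were then studied in detail, for instance by Tappe [20]. The result of [6] is often summarized by saying that only affine factor models accommodate arbitrary initial curves.

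Non-affine models are nevertheless in common use. There are the linear-rational models [9, 10, 22], and there are nonlinear short rate models that are fitted numerically to the initial curve through a time-dependent drift [3, 12, 14]. This leaves two questions. Are such fitted models solutions of a single time-homogeneous equation (1.1) with a smooth volatility? And what are the generic FDRs when no functional form is imposed on $\sigma$? We answer the first question, and we answer the second for causal volatilities.

**Definition 2.** *Let $s_0,\dots,s_{N-1}$ be smooth $\mathbb R^d$-valued functions of $\xi=(\xi^0,\dots,\xi^{N-1})$, and let $\beta_0$ and $\beta_1>0$ be smooth real functions of $\xi$. Put $\gamma_i=\sum_{l=0}^{i-1}\binom il s_l\cdot s_{i-1-l}$. The Hull–White system of order $N$ with data $(s,\beta_0,\beta_1)$ is*

$$\begin{aligned}d\xi^i_t&=\big(\xi^{i+1}_t+\gamma_i(\xi_t)\big)dt+s_i(\xi_t)\cdot dW_t,\qquad 0\le i<N,\\ \xi^N_t&:=\beta_0(\xi_t)+\theta(t)\beta_1(\xi_t),\end{aligned}\tag{1.3}$$

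*where $\theta$ is deterministic. Equation (1.1) is a Hull–White extension on $\mathcal V$ if there are fixed data such that, along every realization through any $h\in\mathcal V$, the process $\xi_t=j^{N-1}r_t$ solves (1.3) up to a positive stopping time. Only $\theta$ may depend on $h$.*

The first line of (1.3) comes from differentiating (1.1) at $x=0$. The second line closes this infinite hierarchy. For $N=1$ the system is the short rate model

$$dr=(\beta_0(r)+\theta(t)\beta_1(r))\,dt+s(r)\cdot dW.$$

Our results, stated precisely in Section 4, are as follows.

i) A causal equation with a generic FDR is a Hull–White extension near every curve of a dense open set (Theorem 1).

ii) There is no further restriction. Every germ of data $(s,\beta_0,\beta_1)$ belongs to a causal equation with a global $N$-factor realization through every curve (Theorem 2).

iii) For non-degenerate realizations of minimal dimension the classification is global. Under growth and martingale conditions the data determine $\sigma$ (Theorem 3).

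iv) In the one-factor case, the model is affine as soon as $\sigma$ gains three derivatives, and this threshold is sharp (Theorem 4).

The volatilities of [6] gain infinitely many derivatives, so there is no contradiction with that paper.

The main difficulty in i) is that Lie brackets with $A$ lose derivatives. In Section 2 we show that a distribution of finite rank generated by such brackets is nevertheless spanned by causal vector fields that lose none. The main step in ii) is to show, in Section 3, that the map from the initial state and $\theta$ to the forward curve is a global diffeomorphism.

**Remark 1.** *Several ingredients have predecessors. Derivatives of the curve at the short end are used as state variables in [4]. The system (1.3) is a stochastic relative of the normal form for a control system of full relative degree [13]. Replacing brackets by push-forwards is an idea of Sussmann [19]. A calibration problem related to that of Section 3 was solved for killed Brownian motion in [5].*

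**Remark 2.** *A volatility that uses a benchmark $h(x_0)$ at maturities below $x_0$ is not causal. Our class and that of [6] therefore overlap, and neither contains the other. We do not classify non-causal volatilities, and we make no claim about the decay of $\sigma(h)(x)$ as $x\to\infty$.*

## 2. ANALYSIS OF CAUSAL MAPS

Let $Q_x$ be the orthogonal projection in $H^k_L$ that replaces $h^{(k)}$ by $0$ on $(x,L]$. Then $Q_xh=h$ on $[0,x]$, and $\|Q_xh\|_{k,L}=\|h\|_{k,x}$. Restriction to $[0,\ell]$ maps a ball $V\subset H^k_L$ onto a ball $V_\ell\subset H^k_\ell$ of the same radius. Every smooth curve in $V_\ell$ comes from a smooth curve in $V$.

A map $F$ on an open subset of $H^k_L$ is *causal* if $F(h)=F(g)$ on $[0,x]$ whenever $h=g$ on $[0,x]$. A smooth causal map on a ball $V$ induces smooth causal maps on the balls $V_\ell$. Its derivative is causal in both arguments. Hence the bracket $[Z,X]=DX\,Z-DZ\,X$ preserves causality.

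**Lemma 1.** *Let $V\subset H^k_L$ be open and let $F:V\to H^k_L$ be smooth and causal.*

i) *The jet $j^{k-1}F(h)$ depends only on $j^{k-1}h$.*

ii) *Suppose $F$ maps smooth curves to smooth curves. Among smooth $h\in V$ with given $j^{k-1}h$, the number $F(h)^{(k)}(0)$ is an affine function of $h^{(k)}(0)$.*

*Proof.* Let $g,h\in V$ and $v=h-g$, with $j^{k-1}v=0$. Then $Q_xv\to0$ as $x\downarrow0$, and $F(h)=F(g+Q_xv)$ on $[0,x]$. Continuity of $F$ gives i).

For ii) let $g,h$ be smooth, $\lambda=v^{(k)}(0)$ and $w(x)=x^k/k!$. Then $\|Q_xv\|^2=O(x)$ and $\|Q_x(v-\lambda w)\|=o(\sqrt x)$. Taylor's formula and causality give

$$\|F(h)-F(g)-\lambda\,DF(g)w\|_{k,x}=o(\sqrt x).$$

We average the $k$-th derivative over $[0,x]$ and use the Cauchy–Schwarz inequality:

$$F(h)^{(k)}(0)-F(g)^{(k)}(0)=\lim_{x\downarrow0}\ \lambda\cdot\frac1x\int_0^x(DF(g)w)^{(k)}.$$

For fixed $g$ the right side is linear in $\lambda$. ∎

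By a *bracket* we mean a field $[Z_1,[Z_2,\dots,[Z_p,\sigma^a]\dots]]$ with $p\ge0$ and $Z_i\in\{\mu,\sigma^1,\dots,\sigma^d\}$. The brackets span the Lie ideal generated by the $\sigma^a$. By induction, a bracket containing $q$ copies of $\mu$ is a smooth causal map $U^{k+q}_L\to H^k_L$ for all $k\ge m$. Let $\mathcal D(h)$ be the span of the values of all brackets at $h$, and let $\mathcal D_L(h)$ be its restriction to $[0,L]$.

**Lemma 2.** *If there is an $n$-factor realization through $h$, then $\dim\mathcal D(h)\le n$.*

*Proof.* By (1.2), the fields $\partial_t+\nu\cdot\partial_z$ and $\tau^a\cdot\partial_z$ are $G$-related to $\mu$ and $\sigma^a$. So every bracket is $G$-related to a field without $\partial_t$-component. Hence $\mathcal D(h)$ lies in the range of $\partial_zG(0,z_0)$. ∎

We also need the semiflow of $\mu$. Let $k\ge m$ and $g\in U^k_\ell$. For small $t$ the equation

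$$r_t=S_tg+\int_0^tS_{t-u}\Gamma(r_u)\,du$$

has a unique solution $Fl_t(g)\in U^k_{\ell-t}$. To obtain it, compose $\Gamma$ with a bounded extension operator into $H^k(\mathbb R_{\ge0})$, solve the resulting semilinear equation by contraction [18, Chapter 6], and restrict to $[0,\ell-t]$. By causality the result does not depend on the extension. The construction gives the following properties, locally uniformly in $g$.

- $Fl_t$ is smooth, and $DFl_t(g)v$ is the unique solution of the linearized equation with initial value $v$.
- $DFl_t(g)-S_t=O(t)$ in operator norm.
- On $[0,x]$, the curve $Fl_t(g)$ depends only on the restriction of $g$ to $[0,x+t]$.
- On any fixed shorter interval, $t\mapsto Fl_t(g)$ is continuous in $H^k$ and continuously differentiable in $H^{k-1}$.

For the rest of this section, fix $0<L_0<L$ and a non-empty open set $\mathcal V\subset\mathcal U$ on which $\mathcal D_L$ has constant finite dimension $n$. Choose $h_0\in\mathcal V$ and brackets $X_1,\dots,X_n$ that form a basis of $\mathcal D_L(h_0)$. After increasing $L_0<L$, we may assume that the $X_i(h_0)$ are independent on $[0,L_0]$.

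Let $k$ be any sufficiently large integer. Then there is a ball $V\subset U^k_L$ around $h_0$ with the following properties.

- Every smooth curve in $V$ is the restriction of a curve in $\mathcal V$.
- The $X_i$ are smooth maps $U^{k-1}_L\to H^{m+1}_L$, and at each point of $V$ they are independent on $[0,L_0]$.
- $[\mu,X_i]=\sum_jc_{ij}X_j$ on $V$, where the $c_{ij}$ are continuous and depend only on the curve on $[0,L_0]$.

The last identity holds for smooth curves by constancy of the dimension, and it extends by density. For $L_0\le\ell\le L$ and any $g\in V_\ell$, smooth or not, we write $\mathcal D(g)$ for the span of the $X_i(g)$.

**Lemma 3.** *Let $g\in V_\ell$ and $t\le\ell-L_0$, and suppose that $Fl_u(g)\in V_{\ell-u}$ for $0\le u\le t$. If $v\in\mathcal D(g)\cap H^k_\ell$, then $DFl_t(g)v\in\mathcal D(Fl_t(g))$.*

*Proof.* Write $r_u=Fl_u(g)$. This curve is differentiable in $H^{k-1}$, so

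$$\frac d{du}X_i(r_u)=D\mu(r_u)X_i(r_u)+\sum_jc_{ij}(r_u)X_j(r_u).$$

Let $\dot\lambda_j=-\sum_i\lambda_ic_{ij}(r_u)$, with $\sum_i\lambda_i(0)X_i(g)=v$. Then $v_u=\sum_i\lambda_i(u)X_i(r_u)$ solves $\dot v_u=Av_u+D\Gamma(r_u)v_u$. Solutions of this linear equation in $H^m$ are unique, by integration along characteristics and Gronwall's lemma. Hence $v_t=DFl_t(g)v$. ∎

The $X_i$ lose derivatives. The next result shows that their span does not.

**Proposition 1.** *There are $\ell\in(L_0,L)$, a ball $\mathcal W\subset V_\ell$ and smooth causal maps $Y_1,\dots,Y_n:\mathcal W\to H^k_\ell$ that form a basis of $\mathcal D(g)$ at every $g\in\mathcal W$.*

*Proof.* By a *section* we mean a smooth causal map $Y$ from an open subset of some $V_\ell$, $\ell\in(L_0,L)$, into $H^k_\ell$, with $Y(g)\in\mathcal D(g)$ for all $g$. We can write $Y=\sum_if_iX_i$ with smooth coefficients $f_i$.

Let $Y_1,\dots,Y_p$ be pointwise independent sections on a common ball $\mathcal W\subset V_\ell$, with $p\le n$ as large as possible. Denote their span by $\mathcal D'$. By maximality, every section defined on an open subset of some $\mathcal W_{\ell'}$, $L_0<\ell'\le\ell$, takes its values in $\mathcal D'$. This applies to $\sigma^a$ and to $[\sigma^a,Y_b]$. We claim that also

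$$[\mu,Y_b](g)\in\mathcal D'(g)\quad\text{for all smooth }g\in\mathcal W.\tag{2.1}$$

Fix such a $g$ and a small $t>0$. Define $E:H^k_{\ell-t}\to H^k_\ell$ by $Ev(x)=v(x-t)$, where $v$ is continued to $[-t,0]$ by its Taylor polynomial of degree $k-1$ at $0$. Then $S_tE=\mathrm{id}$, and $\|E\|$ is bounded uniformly in $t$. The map

$$\Psi(v)=Fl_t(g+Ev)$$

is causal on a ball around $0$ in $H^k_{\ell-t}$, and $D\Psi=\mathrm{id}+O(t)$. It is therefore a local diffeomorphism. Its inverse is causal, because $\Psi^{-1}(h)$ is the limit of the iteration $v\mapsto v-\Psi(v)+h$ started at $0$, and every iterate is causal in $h$.

Now put

$$\widetilde Y(\Psi(v))=DFl_t(g+Ev)\,Y_b(g+Ev).$$

This defines a smooth causal map near $Fl_t(g)$, and by Lemma 3 it is a section. So it takes its values in $\mathcal D'$. At $v=0$ we obtain

$$DFl_t(g)Y_b(g)=\sum_c\lambda_c(t)\,Y_c(Fl_t(g))$$

for all small $t$, with $\lambda_c(0)=\delta_{bc}$.

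Restrict this identity to $[0,L_0]$. As $g$ is smooth, $Fl_t(g)$ is differentiable at $t=0$ in $H^k$. The left side is differentiable in $H^{k-1}$, and hence the $\lambda_c$ are differentiable. Differentiation gives

$$D\mu(g)Y_b(g)=\sum_c\dot\lambda_c(0)Y_c(g)+DY_b(g)\mu(g)\quad\text{on }[0,L_0].$$

Since $[\mu,Y_b](g)\in\mathcal D(g)$, and restriction to $[0,L_0]$ is injective on $\mathcal D(g)$, this proves (2.1).

By (2.1), the Leibniz rule and induction, every bracket takes its values in $\mathcal D'$ at the smooth curves in $\mathcal W$. Hence $p=n$. ∎

## 3. FACTOR MODELS AND THE CALIBRATION MAP

We now start from a factor model on $\mathbb R^N$,

$$dX_t=(b(X_t)+\theta(t)e)\,dt+\varsigma(X_t)\,dW_t,\qquad X_0=z,\tag{3.1}$$

where $e$ is a fixed vector and $\theta\in L^2_{loc}$. Let $\mathcal F$ be the algebra of smooth functions on $\mathbb R^N$ whose derivatives of every order $\geq 0$ grow at most exponentially. We make three assumptions.

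(B1) The matrix $\varsigma$ is bounded, and $b$ and $\varsigma$ have bounded derivatives of every positive order.

(B2) There is a diffeomorphism $J=(J^0,\dots,J^{N-1}):\mathbb R^N\to I\times\mathbb R^{N-1}$, with components in $\mathcal F$ and $J^0(z)\ge-C(1+|z|)$, such that $\xi=J(X)$ solves (1.3) for fixed data $(s,\beta_0,\beta_1)$ and every $\theta$.

(B3) Either $J(z)-z$ is bounded, or $N=1$, $J$ is increasing and $I$ is bounded below.

The short rate is $\xi^0=J^0(X)$. For $F\in\mathcal F$ put

$$\Delta_x=\exp\Big(-\int_0^x\xi^0_u\,du\Big),\qquad M_F(x)=\mathbb E[\Delta_xF(X_x)].$$

Thus $M_1$ is the discount curve, and $\mathbb E^x[F(X_x)]=M_F(x)/M_1(x)$ is an expectation under the forward measure for maturity $x$. The *calibration map*

$$\Phi(z,\theta)=-M_1'/M_1=M_{J^0}/M_1$$

gives the initial forward curve of the model. It takes its values in $I$.

Let $\bar X$ solve (3.1) without noise, and put $\zeta=\sup_{t\le L}|\int_0^t\varsigma(X)\,dW|$. Gronwall's lemma yields

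$$\sup_{t\le L}|X_t-\bar X_t|\le C_L\,\zeta.\tag{3.2}$$

Since $\varsigma$ is bounded, $\zeta$ has Gaussian tails, uniformly in $(z,\theta)$.

**Lemma 4.** *Let $F\in\mathcal F$ and $i\ge0$. Then $(z,\theta)\mapsto M_F$ is a smooth map $\mathbb R^N\times H^i_L\to H^{i+1}_L$, and*

$$|M_F(x)|\le C,\qquad |(D_\theta M_F\,v)(x)|\le C\int_0^x|v|.$$

*If $F>0$, then $M_F\ge1/C$. The constant $C$ depends on $(z,\theta)$ only through a bound for $\sup_{[0,L]}|\bar X|$.*

*Proof.* The process $X-e\int_0^\cdot\theta$ solves an equation whose coefficients have bounded derivatives. It is therefore smooth along finite-dimensional affine families of $(z,\theta)$ [16, Section 4.6]. The derivatives of $X$ solve linear equations with bounded coefficients, whose inhomogeneous terms are polynomials in derivatives of lower order. The Burkholder and Gronwall inequalities bound the supremum of a $p$-th derivative, in every $L^q$, by a constant times the product of the norms of the $p$ directions. For the first derivative in direction $v$, the bound on $[0,x]$ is $C\int_0^x|v|$.

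By (3.2) and (B2), the variables $\Delta_x$ and $\sup_t|F(X_t)|$ have moments of all orders. So we may differentiate under the expectation. The resulting locally uniform bounds show that $M_F$ is smooth with values in $C[0,L]$, and they give both upper estimates. For the lower estimate, restrict the expectation to an event $\{\zeta\le K\}$ of probability at least $1/2$.

Finally, let $\mathcal L$ be the generator of (3.1) for $\theta=0$. Itô's formula gives

$$M_F'=M_{\mathcal LF-J^0F}+\theta\,M_{\partial_eF},\qquad M_F(0)=F(z).$$

Smoothness with values in $H^{i+1}_L$ follows by induction on $i$. ∎

**Lemma 5.** *The curve $h=\Phi(z,\theta)$ satisfies*

$$j^{N-1}h=J(z),\qquad h^{(N)}=c\,\theta+q,\tag{3.3}$$

*where $c=M_{\beta_1\circ J}/M_1>0$ and $q$ is a fixed polynomial in finitely many ratios $M_F/M_1$, $F\in\mathcal F$.*

*Proof.* Define polynomials $B_i$ by

$$\frac{d^i}{dx^i}e^{-\int_0^xh}=e^{-\int_0^xh}\,B_i\big(h(x),\dots,h^{(i-1)}(x)\big).$$

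Then $B_0=1$ and $B_{i+1}=\sum_l\xi^{l+1}\partial_lB_i-\xi^0B_i$. Also, $B_{i+1}+\xi^i$ is a polynomial in $\xi^0,\dots,\xi^{i-1}$.

For $i\le N$ we have

$$\sum_l\gamma_l\,\partial_lB_i+\frac12\sum_{l,l'}s_l\cdot s_{l'}\,\partial_l\partial_{l'}B_i=0.$$

Indeed, take curves $g$ and $\rho$ whose derivatives at $0$ are $\xi^l$ and $s_l$, for $l<N$. The left side is the $i$-th derivative at $x=0$ of

$$e^{-\int_0^xg}\Big(-\int_0^x\rho(u)\cdot\int_0^u\rho\;du+\frac12\Big|\int_0^x\rho\Big|^2\Big),$$

and this function vanishes identically.

By (1.3), the drift of $\Delta_xB_i(\xi_x)$ is therefore $\Delta_xB_{i+1}(\xi_x)$ for $i\le N$. Taking expectations, we find

$$B_i\big(h(x),\dots,h^{(i-1)}(x)\big)=\mathbb E^x[B_i(\xi_x)],\qquad i\le N+1,\tag{3.4}$$

where $\xi^N_x=\beta_0(\xi_x)+\theta(x)\beta_1(\xi_x)$. The functions $s\circ J$, $\beta_0\circ J$ and $\beta_1\circ J$ lie in $\mathcal F$, by Itô's formula for $J(X)$. Solving (3.4) successively for $h,h',\dots,h^{(N)}$ gives (3.3). ∎

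**Proposition 2.** *For all $L>0$ and $i\ge0$, the map $\Phi:\mathbb R^N\times H^i_L\to U^{N+i}_L$ is a diffeomorphism. These maps are compatible with restriction to shorter intervals.*

*Proof.* Smoothness follows from Lemmas 4 and 5, and compatibility is clear. By (3.3), the curve determines $z$. It remains to study the dependence on $\theta$ for fixed $z$. We begin with $i=0$.

*Local invertibility.* The derivative of $h^{(N)}$ in direction $v$ is

$$cv+\theta\,D_\theta c\,v+D_\theta q\,v.$$

By Lemma 4, $c$ is bounded away from zero, and the last two terms are bounded by $C(1+|\theta(x)|)\int_0^x|v|$. So this operator is multiplication by $c$ plus a Volterra operator. Its Neumann series converges, and it is invertible on $L^2$.

*Injectivity.* Let $\theta,\tilde\theta$ lie in a bounded subset of $L^2$, and let $h,\tilde h$ be the corresponding curves. From (3.3) and Lemma 4 we obtain

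$$|\theta-\tilde\theta|(x)\le C|h^{(N)}-\tilde h^{(N)}|(x)+C(1+|\tilde\theta(x)|)\int_0^x|\theta-\tilde\theta|.$$

Gronwall's lemma gives

$$\|\theta-\tilde\theta\|_{L^2}\le C\|h-\tilde h\|_{N,L}.\tag{3.5}$$

*An a priori bound.* Suppose that $h=\Phi(z,\theta)$ stays bounded in $H^N_L$ and takes its values in a fixed compact subset of $I$. We claim that $\bar X$ stays bounded on $[0,L]$.

In the first case of (B3), we have $|\xi_t-\bar X_t|\le C(1+\zeta)$. So $\Delta_x$ is a deterministic number times a factor between $e^{-C(1+\zeta)}$ and $e^{C(1+\zeta)}$. It follows that all moments of $\xi_x-\bar X_x$ under $\mathbb E^x$ are bounded, uniformly in $(z,\theta)$. Now (3.4) with $i=1,\dots,N$ bounds the components of $\bar X_x$ one after the other.

In the second case, $\Delta_x$ is bounded above, and $M_1(x)=\exp(-\int_0^xh)$ is bounded below. So the forward measures have uniformly bounded densities, and $\zeta$ has uniform Gaussian tails under them. We have $h(x)=\mathbb E^x[J(X_x)]$, where $J$ is increasing, bounded below and of at most exponential growth. By (3.2), $\bar X_x\to+\infty$ would force $h(x)\to\sup I$, and $\bar X_x\to-\infty$ would force $h(x)\to\inf I$. This proves the claim.

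By Lemma 4, $q$ and $1/c$ are then bounded. Hence $\theta=(h^{(N)}-q)/c$ stays bounded in $L^2$.

*Surjectivity.* The image of $\Phi(z,\cdot)$ is a non-empty open subset of the convex set $\{h\in U^N_L:j^{N-1}h=J(z)\}$. It is relatively closed, by the a priori bound and (3.5). So it is the whole set.

*Higher regularity.* Let $h\in U^{N+i}_L$. If $\theta\in H^l_L$ with $l<i$, then $c,q\in H^{l+1}_L$, and so $\theta=(h^{(N)}-q)/c\in H^{l+1}_L$. Hence $\theta\in H^i_L$. The same induction for the linearized equation shows that $D\Phi$ is bijective at level $i$. The inverse function theorem completes the proof. ∎

## 4. CLASSIFICATION OF FINITE-DIMENSIONAL REALIZATIONS

We first prove that the Hull–White form is necessary. A function is called *flat* if all its derivatives vanish at $x=0$.

**Theorem 1.** *Assume (A1) and (A2), and let (1.1) have a generic FDR on an open set $\mathcal V$. Then every curve in a dense open subset of $\mathcal V$ has a neighborhood on which (1.1) is a Hull–White extension.*

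*Suppose in addition that no non-zero element of $\mathcal D(h)$, $h\in\mathcal V$, is flat, and let $L_0>0$ be given. Then one can also arrange that $r_t|_{[0,L_0]}$ is a deterministic function of $(t,\xi_t)$ up to a positive stopping time.*

*Proof.* It is enough to show that every non-empty open subset of $\mathcal V$ contains a non-empty open set with the stated properties.

*Step 1: constant ranks.* The sets $\{\dim\mathcal D\le K\}$, $K\in\mathbb N$, are closed, and by Lemma 2 they cover $\mathcal V$. The space $\mathcal U$ is a $G_\delta$ in a Fréchet space, so Baire's theorem applies. After shrinking $\mathcal V$ we may assume that $\dim\mathcal D$ is bounded.

Fix $L>L_0$. The dimensions of $\mathcal D_L(h)$ and $j^k\mathcal D(h)$ are lower semicontinuous in $h$. After shrinking again, we have $\dim\mathcal D_L\equiv n$ and $\dim j^k\mathcal D\equiv n_0$ for all $k\ge k_0$, with suitable $n,n_0,k_0$. Apply Proposition 1 with a large $k=N>k_0$. We obtain fields $Y_1,\dots,Y_n$ on a ball $\mathcal W\subset V_\ell$. Let $h_1\in\mathcal V$ be a curve whose restrictions lie in $V$ and in $\mathcal W$.

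*Step 2: a first integral.* Write $\xi=j^{N-1}h$ and $y=h^{(N)}(0)$. For smooth $h$, the curve $Y_b(h)$ lies in $\mathcal D_\ell(h)$ and so is smooth. By Lemma 1, $Y_b$ is $j^N$-related to a field

$$\widehat Y_b=u_b(\xi)\cdot\partial_\xi+\big(p_b(\xi)+q_b(\xi)y\big)\partial_y.$$

The coefficients are smooth, as one sees by evaluating $Y_b=\sum_if_iX_i$ at $h_1$ plus a polynomial of degree at most $N$.

The $\widehat Y_b$ span $j^N\mathcal D$, which is involutive and has rank $n_0$. The $u_b$ span $j^{N-1}\mathcal D$, which has the same rank. Renumber so that $u_1,\dots,u_{n_0}$ are independent near $j^{N-1}h_1$, and choose a complementary submanifold $\Sigma$ through that point in $\xi$-space.

By the Frobenius theorem, $j^N\mathcal D$ has a local first integral $\vartheta$ with $\vartheta=y$ over $\Sigma$. It is obtained by transporting $y$ along the flows of $\widehat Y_1,\dots,\widehat Y_{n_0}$. These flows act on the $y$-axis by increasing affine maps. Hence

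$$\vartheta=\frac{y-\beta_0(\xi)}{\beta_1(\xi)}$$

with smooth $\beta_0$ and $\beta_1>0$. We regard $\vartheta$ as a function on curves near $h_1$. Its derivative annihilates $\mathcal D$.

*Step 3: $\vartheta(r_t)$ is deterministic.* Let $G$ be a realization through a curve $h$ near $h_1$. For small $T$, for $t\le T$ and for $z$ near $z_0$, put

$$f(t,z)=\vartheta\big(Fl_{T-t}(G(t,z))\big).$$

Here we use the semiflow on a Sobolev space of sufficiently high order, so that $f$ is of class $C^{1,2}$. The derivative of $\vartheta$ annihilates $\mathcal D$ on that space too, by density.

By (1.2) and Lemma 3, $\tau^a\cdot\partial_zf=0$. The semiflow property gives $\partial_uFl_u(g)=DFl_u(g)\mu(g)$. Together with (1.2), this yields $(\partial_t+\nu\cdot\partial_z)f=0$. So $f(t,Z_t)$ is constant by Itô's formula, and

$$\vartheta(r_T)=\vartheta(Fl_T(h))=:\theta(T)$$

for all small $T$ before $Z$ leaves a fixed neighborhood of $z_0$. In other words,

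$$r_t^{(N)}(0)=\beta_0(\xi_t)+\theta(t)\beta_1(\xi_t).$$

By Lemma 1, $\sigma(h)^{(i)}(0)=s_i(\xi)$ for $i<N$, with smooth functions $s_i$. The Leibniz rule gives $\alpha(h)^{(i)}(0)=\gamma_i(\xi)$. Differentiating (1.1) at $x=0$, we obtain (1.3).

*Step 4: the curve.* Under the additional assumption, $j^{N-1}$ is injective on $\mathcal D$. The $Y_b$ span an involutive subbundle over the Hilbert ball $\mathcal W$. By the Frobenius theorem [17, Chapter VI], there is a submersion $\Pi$ near $h_1$ with $\ker D\Pi=\mathcal D$. Step 3, with $\Pi$ in place of $\vartheta$, shows that $\Pi(r_t)=\Pi(Fl_t(h))$. The map $(\Pi,j^{N-1})$ is an immersion, hence locally injective. So $t$ and $\xi_t$ determine $r_t$ on $[0,\ell]$. ∎

The converse says that all Hull–White systems occur.

**Theorem 2.** *Assume (B1)–(B3). Then*

$$\sigma(\Phi(z,\theta))=\partial_z\Phi(z,\theta)\,\varsigma(z)\tag{4.1}$$

*defines a volatility that satisfies (A1) and (A2) with $m=N$. Every $h\in\mathcal U$ has the global $N$-factor realization*

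$$r_t=\Phi(X_t,S_t\theta),\qquad (X_0,\theta)=\Phi^{-1}(h).$$

*Discounted bond prices are martingales, and $j^{N-1}r_t$ solves (1.3).*

*The assumptions hold, with $I=\mathbb R$, if $\beta_1\equiv1$, $s$ is bounded, and $s$ and $\beta_0$ have bounded derivatives of every positive order. Moreover, every germ of data $(s,\beta_0,\beta_1)$ extends to data for which they hold.*

*Proof.* Proposition 2 shows that (4.1) is well defined, causal and smooth. It also shows that each $h\in\mathcal U$ determines a unique $z$ and a unique smooth $\theta$ on $\mathbb R_{\ge0}$. Put $G(t,z)=\Phi(z,S_t\theta)$ and

$$p(t,z)=\exp\Big(-\int_0^{T-t}G(t,z)(x)\,dx\Big).$$

By the Markov property, $\Delta_t\,p(t,X_t)=\mathbb E[\Delta_T\mid X_u,\,u\le t]$ is a martingale. The same holds for every starting time and starting point. As $p$ is smooth, we get $(\partial_t+\mathcal L+\theta(t)\partial_e-J^0)p=0$. Dividing by $p$ and differentiating in $T$ gives

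$$(\partial_t+\mathcal L+\theta(t)\partial_e)G=AG+\alpha(G).$$

Together with (4.1), this is (1.2) in Itô form. By (3.3), $j^{N-1}r_t=J(X_t)$.

If $\beta_1\equiv1$, take $J=\mathrm{id}$ and let $e$ be the last unit vector.

For a general germ, extend $s$ and $\beta_0$ with compact support. Choose $f\in C_c^\infty(\mathbb R^N)$ such that $1+f>0$, such that $1+f=1/\beta_1$ near the given point, and such that $f$ has integral zero on every line in the direction $\xi^{N-1}$. The last condition is met by subtracting a low, wide bump placed away from the point. Extend $\beta_1$ as $1/(1+f)$ and define

$$J^{-1}(\xi)=\Big(\xi^0,\dots,\xi^{N-2},\ \xi^{N-1}+\int_{-\infty}^{\xi^{N-1}}f(\xi^0,\dots,\xi^{N-2},u)\,du\Big).$$

This diffeomorphism is the identity outside a compact set, and it maps $\beta_1\partial_{N-1}$ to the last unit vector. So $X=J^{-1}(\xi)$ satisfies (B1)–(B3). ∎

Taking $\theta=0$, we see that time-homogeneous factor models embed into generic FDRs. Here is a version that needs no growth conditions.

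**Corollary 1.** *Consider a term structure model given by a diffusion $Z$ with smooth Stratonovich coefficients on a compact manifold $\mathcal M$ and by a smooth short rate function. Let $G(z)$ be its forward curve in state $z$. If $j^{N-1}G:\mathcal M\to\mathbb R^N$ is an embedding for some $N$, then $G(Z_t)$ solves a causal equation (1.1) that has a global $N$-factor realization through every smooth curve.*

*Proof.* The process $G(Z_t)$ satisfies the HJM drift condition. So $\xi_t=j^{N-1}G(Z_t)$ satisfies the first line of (1.3), and both $s$ and $\beta_0:=G^{(N)}(0)$ are smooth functions on the embedded copy of $\mathcal M$. Extend them with compact support, put $\beta_1\equiv1$, and apply Theorem 2. By uniqueness for (1.3) with $\theta=0$, the two models have the same short rate process, and hence the same forward curves. ∎

For non-degenerate realizations of minimal dimension, no exceptional curves have to be removed.

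**Theorem 3.** *Assume (A1) and (A2) with $m=d$, and let the matrix $s=j^{d-1}\sigma(h)$ be invertible for all $h\in\mathcal U$. Suppose there is a $d$-factor realization through every curve. Then there are functions $\beta_0$ and $\beta_1>0$ on $I\times\mathbb R^{d-1}$ such that $j^{d-1}r_t$ solves (1.3), with $N=d$, during the whole lifetime of every $d$-factor realization.*

*If these realizations are global, if discounted bond prices are martingales, and if $(s,\beta_0,\beta_1)$ comes from a model satisfying (B1)–(B3), then $\sigma$ is given by (4.1).*

*Proof.* By Lemma 2, $\mathcal D$ is spanned by the $\sigma^a$. In Step 2 above we can therefore take $Y_a=\sigma^a$ and $N=d$. The fields $\widehat Y_a$ now define a flat affine connection over the convex set $I\times\mathbb R^{d-1}$. Parallel transport from a base point gives a global first integral $\vartheta=(y-\beta_0)/\beta_1$.

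For a $d$-factor realization, the range of $\partial_zG$ equals $\mathcal D(G)$. So $\vartheta(G(t,z))=\theta(t)$ does not depend on $z$, and (1.3) follows.

Under the further assumptions, bond prices are conditional expectations of $\exp(-\int_t^T\xi^0_u\,du)$. Hence $r_t=\Phi(J^{-1}(\xi_t),S_t\theta)$. Comparing martingale parts at $t=0$ gives (4.1). ∎

We can now identify what singles out the affine models. We say that $\sigma$ *gains $p$ derivatives* if it extends to a continuous map $U^k_L\to H^{k+p}_L$ for some $k\ge1$ and $L>0$. A volatility with values in a fixed finite-dimensional space of smooth curves gains any number of derivatives.

**Theorem 4.** *In the first part of Theorem 3 let $d=1$. If $\sigma$ gains three derivatives, then $\beta_1$ is constant, and $\beta_0$ and $s^2$ are affine functions of the short rate. The conclusion fails for some $\sigma$ that gains two derivatives.*

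*Proof.* Parametrize a realization by the short rate $r$, and write $\theta_l=\theta^{(l)}(t)$ and $\mathcal T=\sum_l\theta_{l+1}\partial_{\theta_l}$. Put $g_k=G(t,r)^{(k)}(0)$ and $u_k=\partial_rg_k$, so that $\sigma(G)^{(k)}(0)=su_k$. Differentiating the Itô form of (1.2) at $x=0$ gives $g_0=r$ and

$$g_{k+1}=\mathcal Tg_k+(\beta_0+\theta_0\beta_1)u_k+\tfrac12s^2\partial_ru_k-s^2\sum_{i<k}\binom ki u_iu_{k-1-i}.\tag{4.2}$$

For $k\ge1$, the function $g_k$ equals $\beta_1\theta_{k-1}$ plus a function of $r,\theta_0,\dots,\theta_{k-2}$. Hence $j^kh$ and $(r,\theta_0,\dots,\theta_{k-1})$ determine each other, and all values of the latter occur.

We compute the first $u_k$ from (4.2).

- We have $u_1=\beta_0'+\theta_0\beta_1'$.
- If $\beta_1$ is constant, we normalize it to $1$. Then $u_2$ equals $\theta_0\beta_0''$ plus a function of $r$.
- If also $\beta_0'\equiv\kappa$ is constant, then $u_2=\kappa^2-(s^2)'$, and $u_3$ equals $-\theta_0(s^2)''$ plus a function of $r$.

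Suppose the conclusion fails. Then there is $p\le3$ such that $u_0,\dots,u_{p-1}$ depend only on $r$, while $u_p=\theta_0\chi(r)+\chi_0(r)$ with $\chi\not\equiv0$. By (4.2) and induction, for $k\ge p$ the function $u_k$ depends only on $r,\theta_0,\dots,\theta_{k-p}$, and

$$\partial u_k/\partial\theta_{k-p}=\chi(r).$$

For any $k\ge1$, a change of $\theta_{k+2-p}$ can thus alter $\sigma(h)^{(k+2)}(0)$ while leaving $j^{k-1}h$ fixed. If $\sigma:U^k_L\to H^{k+3}_L$ is continuous, this is impossible, by the proof of Lemma 1 i).

For sharpness, apply Theorem 2 with $N=1$, $\beta_0=0$, $\beta_1=1$ and a non-constant $s>0$ that is bounded together with all its derivatives. Let $m_2(x)$ and $m_3(x)$ be the second and third central moments of $X_x$ under $\mathbb E^x$. The formula for $M_F'$ in the proof of Lemma 4 gives

$$h'=\theta-m_2,\qquad m_2'=\mathbb E^x[s^2(X_x)]-m_3 .$$

For $\theta\in H^{k-1}_L$, Lemma 4 shows that $m_2'$ depends smoothly on $(z,\theta)$ in $H^k_L$. Since $(\partial_z\Phi)'=-\partial_zm_2$, the volatility is a smooth map $U^k_L\to H^{k+2}_L$. But $s^2$ is not affine. ∎

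The models in the conclusion of Theorem 4 are the Hull–White extensions of the Ho–Lee, Vasicek and Cox–Ingersoll–Ross models.

## 5. THE BLACK–KARASINSKI MODEL AS A GENERIC REALIZATION

In the model of Black and Karasinski [3], the short rate is $R_t=e^{X_t}$, where

$$dX_t=(\theta(t)-\kappa X_t)\,dt+\varsigma\,dW_t$$

with constants $\kappa$ and $\varsigma>0$. Assumptions (B1)–(B3) hold with $N=1$, $J=\exp$ and $I=(0,\infty)$. The data are

$$s(r)=\varsigma r,\qquad \beta_0(r)=r\big(\tfrac12\varsigma^2-\kappa\log r\big),\qquad \beta_1(r)=r.$$

By Proposition 2, every positive curve $h\in H^1_{loc}$ is fitted by exactly one pair $(X_0,\theta)$ with $\theta\in L^2_{loc}$. On each bounded interval of maturities the fit depends smoothly on $h$.

By Theorem 2, all the fitted models solve one and the same time-homogeneous equation (1.1). Since $\partial R_u/\partial X_0=e^{-\kappa u}R_u$, formula (4.1) becomes

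$$\sigma(h)(x)=\varsigma e^{-\kappa x}h(x)-\varsigma\operatorname{Cov}^x\Big(R_x,\int_0^xe^{-\kappa u}R_u\,du\Big).$$

The covariance is taken under the forward measure of the model fitted to $h$.

This volatility is smooth and causal. Its equation has a global realization through every smooth positive curve, with time and the short rate as coordinates. As $\beta_1$ is not constant, Theorem 4 shows that the values of $\sigma$ span an infinite-dimensional space. So no finite-dimensional space of curves serves as the direction space of an affine realization for this equation.
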